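\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\S\,\theparag. #1} \end{center}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\begin{center}
{\large\bf Counting composition factors by centralizer chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Using the classification of finite simple groups,
Buturlakin and Vasil$'$ev showed that a locally finite group whose centralizer
chains have length at most $k\geqslant1$ has fewer than $5k$ nonabelian
composition factors. We give a short proof, with the bound $9k/2$, that does
not use the classification. If the Schreier conjecture is admitted, a still
shorter argument gives $3k/2$.

\begin{center}\textbf{Introduction}\end{center}

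Write $C_G(X)$ for the centralizer in a group $G$ of a subset $X$. The
\emph{$c$-dimension} of $G$ is the supremum of the numbers $n$ for which there
is a chain $C_G(X_0)>C_G(X_1)>\dots>C_G(X_n)$; see \cite{MS}. It vanishes
exactly for abelian groups, and it is finite, for instance, for linear groups.
It cannot grow on passing to a subgroup. It can grow on passing to a quotient,
and this obstructs a direct induction along a composition series.

Periodic locally soluble groups of finite $c$-dimension $k$ are soluble by a
theorem of R.\,Bryant and B.\,Hartley \cite{BH} from 1979. In 2009
E.\,I.\,Khukhro \cite{Kh} bounded their derived length by a function of $k$,
and recorded A.\,V.\,Borovik's conjecture that $k$ also bounds the number of
nonabelian composition factors of a locally finite group. In 2013
A.\,A.\,Buturlakin and A.\,V.\,Vasil$'$ev \cite{BV} showed that this number is
less than $5k$, and the later structure theorems \cite{BK,Bu,BRV} rely on
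their result. Their proof uses the Schreier conjecture, and hence the
classification of finite simple groups. It also needs two theorems on minimal
permutation degrees, a lemma of Khukhro, and a division of the simple factors
into four families, corresponding to the layer and to the primes $2$, $3$,
$5$. The aim of this note is to deduce the result from the Feit--Thompson
theorem and textbook facts.

\begin{theorem*}
If a locally finite group $G$ has finite $c$-dimension $k$, then every
composition series of $G$ has at most $9k/2$ nonabelian factors.
\end{theorem*}

This is less than $5k$ except in the abelian case $k=0$, where there is
nothing to count. The proof passes from a finite group $G$ to the centralizer
of a suitable subgroup $Q$ of odd order, and shows that each step of a longest
centralizer chain from $G$ down to $C_G(Q)$ accounts for at most three
nonabelian chief factors. The Frattini argument and the permutation action on
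simple factors are also used in \cite{BV}, and the reduction to finite groups
is taken from there.

\sect{Preliminaries}

All groups in this section are finite. We write $\eta(G)$ and $\beta(G)$ for
the numbers of nonabelian factors in a composition series and in a chief
series of $G$ respectively, and $d(G)$ for the least number of generators
of~$G$. For $N\trianglelefteq G$, a chief series through $N$ shows that
$$\beta(G/N)\leqslant\beta(G)\leqslant\beta(G/N)+\beta(N).$$

Groups of odd order are soluble \cite{FT}, and a group of twice odd order has
a subgroup of index~$2$. So $4$ divides the order of every nonabelian simple
group. As $2^{m+1}$ does not divide $m!$, we get
\begin{equation}\label{sym}
\eta(X)\leqslant m/2\quad\text{for every subgroup $X$ of }Sym_m.
\end{equation}

Here are the textbook facts that we need. Part (a) is Tate's theorem
\cite[Satz IV.4.7]{Hu}, and parts (b) and (c) follow from
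\cite[Theorems 5.4.10 and 5.3.16]{Go}. A four-group is a noncyclic group of
order~$4$.

\begin{lemma}\label{facts}
{\rm(a)} If $N\trianglelefteq G$ and $P$ is a Sylow $p$-subgroup of $G$ with
$P\cap N\leqslant\Phi(P)$, then $N$ has a normal $p$-complement.

{\rm(b)} A $2$-group with no normal four-subgroup is cyclic, dihedral,
semidihedral or generalized quaternion, and so is generated by two elements.

{\rm(c)} If a four-group $U$ acts on a $q$-group $Q$, where $q$ is an odd
prime, then $Q$ is generated by the subgroups $C_Q(u)$ with $1\neq u\in U$.
\end{lemma}

We first replace composition factors by chief factors.

\begin{lemma}\label{chief}
Every group $G$ has a subgroup $K$ with $\eta(G)\leqslant\frac32\beta(K)$.
\end{lemma}

\begin{proof}
Use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G\neq1$, and
put $m=\eta(N)$. If $N$ is abelian, put $L=G$. Otherwise let $L$ be the kernel
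of the action of $G$ on the $m$ simple direct factors of~$N$. In both cases
$N\leqslant L$, and $\eta(G/L)\leqslant m/2$ by~\eqref{sym}. By induction,
$L/N$ has a subgroup $K/N$ with $\eta(L/N)\leqslant\frac32\beta(K/N)$. The $m$
nonabelian simple factors of $N$ are normal in $K$, so
$\beta(K)=\beta(K/N)+m$. Hence
\[
\eta(G)=\eta(G/L)+\eta(L/N)+m
\leqslant\tfrac32\beta(K/N)+\tfrac32m=\tfrac32\beta(K).\qedhere
\]
\end{proof}

The next lemma and its proof are known; see A.\,Lucchini \cite[Lemma 4]{Lu}.

\begin{lemma}\label{tate}
If $P$ is a Sylow $2$-subgroup of $G$, then $\beta(G)\leqslant d(P)$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $G\neq1$. By induction,
$\beta(G/N)\leqslant d(P/(P\cap N))$, which suffices if $N$ is abelian. If $N$
is nonabelian, then it is insoluble and so has no normal $2$-complement.
Lemma~\ref{facts}(a) gives $P\cap N\not\leqslant\Phi(P)$, whence
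$\beta(G)\leqslant d(P/(P\cap N))+1\leqslant d(P)$.
\end{proof}

Let a group $A$ act on a group $Q$ by automorphisms. For $W\subseteq Q$, let
$c(A,W)$ be the greatest length $n$ of a sequence $x_1,\dots,x_n\in W$ such
that
$$A>C_A(x_1)>C_A(x_1,x_2)>\dots>C_A(x_1,\dots,x_n).$$
The condition says that for every $i$ some element of $A$ fixes
$x_1,\dots,x_{i-1}$ and moves~$x_i$. Thus $c(A,W)$ does not increase when $A$
is replaced by a subgroup or $W$ by a subset, and $c(A,Q)$ does not change
when the kernel of the action is factored out. Writing a sequence for $(A,W)$
followed by a sequence for $(C_A(W),Q)$, we obtain
\begin{equation}\label{add}
c(A,W)+c(C_A(W),Q)\leqslant c(A,Q).
\end{equation}
When $G$ acts on itself by conjugation, $c(G,G)$ is the $c$-dimension of $G$,
because any chain of centralizers can be refined by centralizing one new
element at a time.

Our last lemma is a substitute for \cite[Lemma 3]{Kh}, which deals with
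elementary abelian groups. Its inductive step, the passage to the centralizer
of a normal four-subgroup, is a standard device in the representation theory
of $2$-groups.

\begin{lemma}\label{two}
If a nontrivial $2$-group $P$ acts faithfully on a $q$-group $Q$, where $q$ is
an odd prime, then $d(P)\leqslant3c(P,Q)-1$.
\end{lemma}

\begin{proof}
Use induction on $|P|$. Since $c(P,Q)\geqslant1$, by Lemma~\ref{facts}(b) we
may assume that $P$ has a normal four-subgroup~$U$. Then $M=C_P(U)$ has index
at most $2$ in~$P$. By Lemma~\ref{facts}(c), there is an involution $u\in U$
such that $U$ acts nontrivially on the $M$-invariant subgroup $W=C_Q(u)$. The
kernel $K=C_M(W)$ contains $u$ but not $U$, so $1<K<M$. Apply the inductive
hypothesis to $M/K$ acting on $W$ and to $K$ acting on $Q$, and then
use~\eqref{add}:
\begin{align*}
d(P)&\leqslant1+d(M/K)+d(K)\\
&\leqslant1+\bigl(3c(M,W)-1\bigr)+\bigl(3c(K,Q)-1\bigr)\\
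&\leqslant3c(M,Q)-1\leqslant3c(P,Q)-1.\qedhere
\end{align*}
\end{proof}

\sect{Proofs}

\begin{prop}\label{finite}
A finite group $G$ of $c$-dimension $k$ satisfies $\beta(G)\leqslant3k$ and
$\eta(G)\leqslant9k/2$.
\end{prop}

\begin{proof}
The second inequality follows from the first, applied to the subgroup given by
Lemma~\ref{chief}. We prove the first by induction on $|G|$, and we may assume
that $G$ is insoluble.

Let $N$ be minimal among the insoluble normal subgroups of~$G$. Then
$\beta(G)=\beta(G/N)+1$. Since $N/Z(N)$ is not a $2$-group, $N$ has a
noncentral Sylow $q$-subgroup $Q$ for some odd prime~$q$. Put
$$H=N_G(Q),\qquad C=C_G(Q),\qquad m=c(G,Q).$$
Then $C<G$ and $m\geqslant1$. By~\eqref{add} we have
$c(C,C)\leqslant c(C,G)\leqslant k-m$, so $\beta(C)\leqslant3(k-m)$ by
induction.

A Sylow $2$-subgroup $P$ of $H/C$ acts faithfully on $Q$, and
$c(P,Q)\leqslant c(H,Q)\leqslant m$. Lemmas~\ref{tate} and~\ref{two} give
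$\beta(H/C)\leqslant d(P)\leqslant3m-1$, the last inequality being obvious if
$P=1$. Finally, $G=NH$ by the Frattini argument, so $G/N$ is a quotient
of~$H$. Therefore
\begin{align*}
\beta(G)\leqslant1+\beta(H)&\leqslant1+\beta(H/C)+\beta(C)\\
&\leqslant1+(3m-1)+3(k-m)=3k.\qedhere
\end{align*}
\end{proof}

\textbf{Proof of the theorem.} We recall the classical reason why a nonabelian
simple locally finite group has a finite insoluble subgroup. Take
$z=[a,b]\neq1$. By simplicity, $a$ and $b$ are products of conjugates of
$z^{\pm1}$, so they lie in the normal closure $E$ of $z$ in some finite
subgroup. Then $z\in E'$, and hence $E=E'\neq1$.

Now take any $n$ nonabelian factors $A_1/B_1,\dots,A_n/B_n$ of a composition
series of $G$, which may have arbitrary order type. For each $i$ choose
finitely many elements of $A_i$ whose images generate an insoluble subgroup of
$A_i/B_i$. Together these elements generate a finite subgroup~$H$. The
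intersections of $H$ with the terms of the series form a subnormal series of
$H$, and the $n$ insoluble groups $(H\cap A_i)/(H\cap B_i)$ are among its
factors. By Proposition~\ref{finite}, $n\leqslant\eta(H)\leqslant9k/2$.\qed

\medskip

\noindent\textsc{Remark.} Suppose that we admit the Schreier conjecture, a
consequence of the classification stating that finite simple groups have
soluble outer automorphism groups. Then all four lemmas and
Proposition~\ref{finite} can be replaced by the following argument, which
improves the bound in the theorem to $3k/2$.

Let $G$ be finite of $c$-dimension $k$, with soluble radical $R$, and let
$S_1,\dots,S_n$ be the simple direct factors of the socle of $G/R$. The kernel
of the action of $G/R$ on $\{S_1,\dots,S_n\}$ is soluble modulo the socle, so
$\eta(G)\leqslant n+n/2$ by~\eqref{sym}. We show that $n\leqslant k$.

Pick an involution $t_i\in S_i$. By the Baer--Suzuki theorem
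\cite[Theorem 3.8.2]{Go}, an involution that generates a $2$-group with each
of its conjugates lies in a normal $2$-subgroup. So $t_i$ and one of its
conjugates in $S_i$ generate a dihedral group that is not a $2$-group. This
gives the well-known fact that $t_i$ inverts some $a_i\in S_i$ of odd prime
order~$p_i$. Let $H$ be minimal among the subgroups of $G$ whose image in
$G/R$ is $\langle a_1,t_1\rangle\times\dots\times\langle a_n,t_n\rangle$, and
choose preimages $x_1,\dots,x_n$ of $t_1,\dots,t_n$ in a single Sylow
$2$-subgroup of~$H$.

Let $Q_i$ be a Sylow $p_i$-subgroup of the preimage of $\langle a_i\rangle$
in~$H$. The Frattini argument gives $H=(H\cap R)N_H(Q_i)$, so
$Q_i\trianglelefteq H$ by minimality. Hence the $2$-group
$\langle x_1,\dots,x_{i-1}\rangle$ permutes the preimages of $a_i$ in $Q_i$ by
conjugation. Their number $|Q_i\cap R|$ is odd, so one of them is fixed. This
element does not commute with $x_i$, because $[a_i,t_i]\neq1$. Thus
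$G>C_G(x_1)>\dots>C_G(x_1,\dots,x_n)$, and $n\leqslant k$.

\begin{thebibliography}{99}

\bibitem{BK} A.\,Borovik, U.\,Karhum\"aki, Locally finite groups of finite
centralizer dimension, \emph{J. Group Theory} \textbf{22} (2019);
arXiv:1804.07957.

\bibitem{BH} R.\,M.\,Bryant, B.\,Hartley, Periodic locally soluble groups with
the minimal condition on centralizers, \emph{J. Algebra} \textbf{61} (1979),
326--334.

\bibitem{Bu} A.\,A.\,Buturlakin, Locally finite groups of finite
$c$-dimension, arXiv:1805.00910.

\bibitem{BRV} A.\,A.\,Buturlakin, D.\,O.\,Revin, A.\,V.\,Vasil$'$ev, Groups
with bounded centralizer chains and the Borovik--Khukhro conjecture,
\emph{J. Group Theory} \textbf{21} (2018), 1095--1110.

\bibitem{BV} A.\,A.\,Buturlakin, A.\,V.\,Vasil$'$ev, Locally finite groups
with bounded centralizer chains, arXiv:1311.6903.

\bibitem{FT} W.\,Feit, J.\,G.\,Thompson, Solvability of groups of odd order,
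\emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{Go} D.\,Gorenstein, \emph{Finite Groups}, Harper \& Row, New York,
1968.

\bibitem{Hu} B.\,Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Kh} E.\,I.\,Khukhro, On solubility of groups with bounded centralizer
chains, \emph{Glasgow Math. J.} \textbf{51} (2009), 49--54.

\bibitem{Lu} A.\,Lucchini, A bound on the expected number of random elements
to generate a finite group all of whose Sylow subgroups are $d$-generated,
arXiv:1603.08098.

\bibitem{MS} A.\,Myasnikov, P.\,Shumyatsky, Discriminating groups and
$c$-dimension, \emph{J. Group Theory} \textbf{7} (2004), 135--142.

\end{thebibliography}

\end{document}
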